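\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\let\div=\relax
\DeclareMathOperator{\div}{div}
\let\Re=\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[An energy proof of the Koch--Tataru estimate]{An energy proof of Koch and Tataru's
bilinear estimate for the Navier--Stokes equations in $BMO^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35Q30, 76D05, 42B37}

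\keywords{Navier--Stokes equations; $BMO^{-1}$; Carleson measures; energy inequality.}

\begin{abstract}
We give a short, self-contained proof of the bilinear estimate behind Koch and Tataru's
theorem on the Navier--Stokes equations with small data in $BMO^{-1}(\R^n)$. The Carleson
part of the estimate is deduced from the pointwise part by the energy inequality for the heat
equation. No splitting of the Duhamel operator, maximal regularity or Hardy space theory is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Koch and Tataru \cite{KT} proved that every divergence free velocity field which is small in
$BMO^{-1}(\R^n)$ launches a global solution of the Navier--Stokes equations. Their theorem
rests on a bilinear estimate for a norm with two parts: a weighted $L^\infty$ norm and a
Carleson norm of $L^2$ type. Size estimates for a kernel suffice for the first part. The
second part requires cancellation, and this is where the work lies.

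We know of two earlier approaches to it. In \cite{KT} (see also \cite[Chapter 16]{LR} and the
summary in \cite[proof of Theorem 1]{LRforces}), the nonlinearity is localised and the
semigroup in Duhamel's formula is split as $e^{t\Delta}+(e^{(t-s)\Delta}-e^{t\Delta})$. The
first piece is the subject of a separate Carleson type lemma, proved with an integration by
parts that uses self-adjointness. The second piece is treated by a multiplier bound and
maximal regularity in $L^2$. Auscher and Frey \cite{AF,AF2} (see also \cite{AV}) split the
Duhamel operator into three operators instead. They bound these by maximal regularity on tent
spaces, by duality and the Hardy space $H^1$, and by Schur's lemma and off-diagonal estimates.

We show that the operator need not be split at all. Write the Duhamel term as $\Pb\div w$,
where $\Pb$ is the Leray projection and $w$ solves $\partial_tw-\Delta w=u\otimes v$ with zero
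initial value. The pointwise estimate, which is needed anyway for the $L^\infty$ part of the
norm, also shows that \emph{$w$ is bounded}. Once $u\otimes v$ is localised, it is integrable,
and testing the equation against $w$ gives
\[
 \iint\abs{\Pb\div w}^2\le\iint\abs{\nabla w}^2
 \le\norm{u\otimes v}_{L^1}\norm{w}_{L^\infty}.
\]
This line replaces the splitting of the semigroup and the estimates for both of its pieces.

The ingredients are not new. The pointwise estimate and the localisation (Steps 2 and 3(i)
below) come from \cite{KT}, and the Carleson type lemma there also ends with an
$L^1$--$L^\infty$ pairing. Obtaining a Carleson bound for the gradient of a bounded solution
from an energy estimate is a device used for geometric flows by Koch and Lamm \cite{KL},
\cite[Section 2]{KLsurvey} and by Wang \cite{Wang}. Our contribution is to apply it to the
matrix $w$, before $\Pb\div$ acts, so that the pressure never enters the energy estimate and a
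single pointwise bound drives the whole proof. We have not seen the bilinear estimate proved
in this way.

The equations in question are
\begin{equation}\tag{NSE}\label{NSE}
 \partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=0,\qquad \div u=0,\qquad u(0)=u_0,
\end{equation}
on $(0,T)\times\R^n$. A mild solution is a solution of $u=e^{t\Delta}u_0-B(u,u)$, where
\begin{equation}\label{def-B}
 B(u,v)(t):=\int_0^te^{(t-s)\Delta}\Pb\div\big(u(s)\otimes v(s)\big)\,ds .
\end{equation}
Small mild solutions are obtained by Picard iteration in any Banach space that contains the
free evolution and on which $B$ is bounded. The boundedness of $B$ is the main theorem of
\cite{AF} (Theorem 2.4 there), and it is the statement we prove.

\section{New proof}\label{sec:proof}

Fix $T\in(0,\infty]$. Functions may be complex valued. Vectors and matrices carry the
Euclidean norm, so that $\abs{u\otimes v}=\abs u\abs v$, and $\div$ acts on the rows of a
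matrix. Constants implicit in $\lesssim$ depend only on $n$.

\begin{Def}
For $F$ measurable on $(0,T)\times\R^n$ and $p\in\{1,2\}$, set
\[
 \norm F_{T^{\infty,p}}:=\sup_{x\in\R^n}\,\sup_{0<t<T}
 \Big(t^{-n/2}\int_0^t\int_{B(x,\sqrt t)}\abs{F(s,y)}^p\,dy\,ds\Big)^{1/p}.
\]
The path space $\calE_T$ consists of the measurable functions $u$ with
\[
 \norm u_{\calE_T}:=\sup_{0<t<T}t^{1/2}\norm{u(t)}_{L^\infty(\R^n)}
 +\norm u_{T^{\infty,2}}<\infty .
\]
\end{Def}

\begin{Remark}
Finiteness of the second term implies that $u$ is square integrable on bounded time
intervals, uniformly locally in space, so this need not be checked separately. The data $u_0$
with $e^{t\Delta}u_0\in\calE_\infty$ form the space $BMO^{-1}(\R^n)$, see \cite{KT}.
\end{Remark}

\begin{Theorem}\label{main}
Let $T\in(0,\infty]$ and $u,v\in(\calE_T)^n$. Then $B(u,v)\in(\calE_T)^n$, and
\[
 \norm{B(u,v)}_{\calE_T}\le C\norm u_{\calE_T}\norm v_{\calE_T}
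\]
with a constant $C$ that depends only on $n$.
\end{Theorem}

\begin{proof}
\textbf{Step 1} (Reduction to a linear estimate).
We may assume that $\norm u_{\calE_T},\norm v_{\calE_T}\le1$. By the Cauchy--Schwarz
inequality, $\alpha:=u\otimes v$ satisfies
\begin{equation}\label{alpha}
 \norm\alpha_{T^{\infty,1}}\le1,\qquad \norm{\alpha(s)}_{L^\infty}\le s^{-1}.
\end{equation}
Let $p_t$ be the heat kernel and $K_t$ the kernel of $e^{t\Delta}\Pb\div$, and put
\[
 \calA(f)(t):=\int_0^tK_{t-s}*f(s)\,ds,\qquad \calV(f)(t):=\int_0^tp_{t-s}*f(s)\,ds .
\]
Thus $B(u,v)=\calA(\alpha)$. Both kernels are controlled by
$k_t(x):=(\sqrt t+\abs x)^{-n-1}$. Namely, we have the classical bounds
\begin{equation}\label{kernel}
 \abs{K_t}\lesssim k_t,\qquad p_t\lesssim t^{1/2}k_t,\qquad
 \norm{k_t}_{L^1}\lesssim t^{-1/2},
\end{equation}
whose proof is recalled in Lemma \ref{lem-kernel}.

\medskip\noindent
\textbf{Step 2} (Pointwise estimate).
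Let $0<t<T$ and $x\in\R^n$. If $z\in B(y,\sqrt t)$, then $k_t(x-y)\le2^{n+1}k_t(x-z)$.
Averaging over such $z$ and using Fubini's theorem, we get
\begin{equation}\label{average}
\begin{split}
 \int_0^t\big(k_t*\abs{\alpha(s)}\big)(x)\,ds
 &\lesssim\int_{\R^n}k_t(x-z)
   \Big(t^{-n/2}\int_0^t\int_{B(z,\sqrt t)}\abs\alpha\,dy\,ds\Big)dz\\
 &\lesssim t^{-1/2}\norm\alpha_{T^{\infty,1}}.
\end{split}
\end{equation}
For $s\le t/2$ we have $k_{t-s}\lesssim k_t$, and for $s>t/2$ we have
$\abs{\alpha(s)}\le2/t$. Hence
\begin{equation}\label{J}
 J(t,x):=\int_0^t\big(k_{t-s}*\abs{\alpha(s)}\big)(x)\,ds
 \lesssim t^{-1/2}+\frac1t\int_{t/2}^t\frac{ds}{\sqrt{t-s}}\lesssim t^{-1/2}.
\end{equation}
By \eqref{kernel}, the integral defining $\calA(\alpha)$ converges absolutely at every point,
and
\begin{equation}\label{pointwise}
 t^{1/2}\abs{\calA(\alpha)(t,x)}+\calV(\abs\alpha)(t,x)\lesssim t^{1/2}J(t,x)\lesssim1 .
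\end{equation}
The bound on the first term is the $L^\infty$ part of the theorem.

\medskip\noindent
\textbf{Step 3} (Carleson estimate).
Fix $x_0\in\R^n$ and $0<r<T$, and let $Q:=(0,r)\times B(x_0,\sqrt r)$. It remains to show
that $\iint_Q\abs{\calA(\alpha)}^2\lesssim r^{n/2}$. Write $\alpha=\alpha_0+\alpha_1$, where
$\alpha_0:=\Eins_{(0,r)\times B(x_0,2\sqrt r)}\,\alpha$.

\medskip\noindent
\textbf{Step 3(i)} (Far part).
If $(t,x)\in Q$, $s<t$ and $\alpha_1(s,y)\ne0$, then $\abs{x-y}\ge\sqrt r$, and so
$k_{t-s}(x-y)\le2^{n+1}k_r(x-y)$. Therefore \eqref{average}, at time $r$, gives
$\abs{\calA(\alpha_1)}\lesssim r^{-1/2}\norm\alpha_{T^{\infty,1}}$ on $Q$, and
\begin{equation}\label{far}
 \iint_Q\abs{\calA(\alpha_1)}^2\lesssim r^{n/2}\norm\alpha_{T^{\infty,1}}^2\le r^{n/2}.
\end{equation}

\medskip\noindent
\textbf{Step 3(ii)} (Near part).
A bounded number of balls of radius $\sqrt r$ cover $B(x_0,2\sqrt r)$, so
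$\norm{\alpha_0}_{L^1}\lesssim r^{n/2}\norm\alpha_{T^{\infty,1}}$. The energy inequality for
the heat equation (Lemma \ref{lem-energy}) and the bound on the second term in
\eqref{pointwise} now yield
\[
 \int_0^r\int_{\R^n}\abs{\calA(\alpha_0)}^2
 \le\int_0^r\int_{\R^n}\abs{\alpha_0}\,\calV(\abs{\alpha_0})
 \lesssim\norm{\alpha_0}_{L^1}\lesssim r^{n/2}.\qedhere
\]
\end{proof}

\section{Technical results}

The two facts used above are standard. We prove them so that the argument depends on nothing
beyond Plancherel's theorem. Recall that $\Pb$ is the Fourier multiplier whose symbol is the
orthogonal projection $P(\xi)=I-\abs\xi^{-2}\xi\otimes\xi$.

\begin{Lemma}\label{lem-kernel}
The bounds \eqref{kernel} hold for all $t>0$.
\end{Lemma}

\begin{proof}
The third bound follows by scaling. Since a Gaussian and its derivatives decay faster than
any power, $p_t\lesssim t^{1/2}k_t$ and
$\abs{\nabla^mp_t(x)}\lesssim(\sqrt t+\abs x)^{-n-m}$ for $m=1,3$. The formula
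$\abs\xi^{-2}e^{-t\abs\xi^2}=\int_t^\infty e^{-\tau\abs\xi^2}d\tau$ gives
\[
 e^{t\Delta}\Pb\div=e^{t\Delta}\div+\int_t^\infty e^{\tau\Delta}\nabla\div\div\,d\tau ,
\]
where the integral of the kernels converges in $L^1$ because
$\norm{\nabla^3p_\tau}_{L^1}\lesssim\tau^{-3/2}$. Hence
$\abs{K_t(x)}\lesssim k_t(x)+\int_t^\infty(\sqrt\tau+\abs x)^{-n-3}d\tau\lesssim k_t(x)$.
\end{proof}

\begin{Lemma}\label{lem-energy}
Let $0<r<\infty$, and let $f:(0,r)\times\R^n\to\C^n\otimes\C^n$ be measurable and vanish
outside a bounded set. If the integral defining $\calA(f)$ converges absolutely at every
point, then
\[
 \int_0^r\int_{\R^n}\abs{\calA(f)}^2\,dx\,dt\le\int_0^r\int_{\R^n}\abs f\,\calV(\abs f)\,dx\,dt .
\]
\end{Lemma}

\begin{proof}
We may assume that $f$ is bounded. Indeed, replacing $f$ by $f_m:=\Eins_{\{\abs f\le m\}}f$
does not increase the right-hand side, and $\calA(f_m)\to\calA(f)$ pointwise by dominated
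convergence, so Fatou's lemma gives the general case.

Then $f$ and $w:=\calV(f)$ belong to $L^\infty(0,r;L^1\cap L^2)$. Take the unitary Fourier
transform in $x$. For each $\xi$, the function
$\hat w(t,\xi)=\int_0^te^{-(t-s)\abs\xi^2}\hat f(s,\xi)\,ds$ is Lipschitz in $t$, vanishes at
$t=0$ and solves $\partial_t\hat w+\abs\xi^2\hat w=\hat f$. Taking the scalar product with
$\hat w$ and integrating in $t$, we obtain
\begin{equation}\label{energy}
 \tfrac12\abs{\hat w(r,\xi)}^2+\int_0^r\abs\xi^2\abs{\hat w}^2\,dt
 =\Re\int_0^r\hat f\cdot\overline{\hat w}\,dt .
\end{equation}
The Fourier transform of $\calA(f)(t)$ is $iP(\xi)\hat w(t,\xi)\xi$, which has norm at most
$\abs\xi\abs{\hat w(t,\xi)}$. Integrating \eqref{energy} in $\xi$ and applying Plancherel's
theorem on both sides gives $\iint\abs{\calA(f)}^2\le\Re\iint f\cdot\overline w$. Finally,
$\abs w\le\calV(\abs f)$.
\end{proof}

\section{Comments}

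First, the proof is local in time, like that of \cite{KT} and unlike that of \cite{AF}. The
estimates up to time $r$ involve $u$ and $v$ only on $(0,r)$.

Second, Step 3(ii) is the only place where cancellation is used, and some cancellation is
necessary. Take $T=\infty$ and
$\abs{\alpha(s,y)}=c\,\varepsilon^{-1}\Eins_{(\varepsilon,2\varepsilon)}(s)$, with $c>0$ small
and independent of $\varepsilon$. Then \eqref{alpha} holds, but $J(t,x)\gtrsim t^{-1/2}$ for
$t>2\varepsilon$. So $\norm J_{T^{\infty,2}}$ is not controlled by \eqref{alpha}.

Third, self-adjointness plays no role in \eqref{energy}. If the symbol $\abs\xi^2$ of
$-\Delta$ is replaced by a complex symbol $a(\xi)$, the same identity holds with $\Re a(\xi)$
in place of $\abs\xi^2$. We do rely on pointwise kernel bounds and on commuting $\Pb\div$ with
the semigroup. For this reason our argument does not cover the model with rough coefficients
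in \cite{AF2}.

Lastly, Auscher and Frey prove a finer linear estimate \cite[(2.4)]{AF}, in which the
$L^\infty$ norm of $s\alpha$ does not appear. It is not needed for Theorem \ref{main}, but it
follows from the same argument.

\begin{Prop}
Suppose that $\alpha$ is matrix valued, with $\norm\alpha_{T^{\infty,1}}<\infty$ and $s\alpha$
bounded. Then
\[
 \norm{\calA(\alpha)}_{T^{\infty,2}}
 \lesssim\norm\alpha_{T^{\infty,1}}+\norm{s^{1/2}\alpha}_{T^{\infty,2}}.
\]
\end{Prop}

\begin{proof}
The boundedness of $s\alpha$ serves only to ensure absolute convergence. Put
$M:=\norm\alpha_{T^{\infty,1}}$ and keep the notation of Step 3. The first inequality in
\eqref{far} handles $\alpha_1$. For $\alpha_0$, \eqref{kernel} and \eqref{average} give
\[
 \calV(\abs{\alpha_0})(t)\lesssim M+\int_{t/2}^tp_{t-s}*\abs{\alpha_0(s)}\,ds,\qquad 0<t<r.
\]
Let $g(t):=\norm{\alpha_0(t)}_{L^2}$. We use Lemma \ref{lem-energy}, the contractivity of the
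heat semigroup on $L^2$, and $2g(t)g(s)\le g(t)^2+g(s)^2$ to obtain
\[
 \iint_Q\abs{\calA(\alpha_0)}^2
 \lesssim M\norm{\alpha_0}_{L^1}+\int_0^r\int_{t/2}^tg(t)g(s)\,ds\,dt
 \lesssim M^2r^{n/2}+\int_0^rt\,g(t)^2\,dt .
\]
By the covering used in Step 3(ii), the last integral is
$\lesssim r^{n/2}\norm{s^{1/2}\alpha}_{T^{\infty,2}}^2$.
\end{proof}

\end{document}
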